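# A short proof that the rank n swapping algebra is a Poisson domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhe Sun proved that the $(n+1)\times(n+1)$ determinant relations generate a Poisson ideal in Labourie's swapping algebra, and that the quotient is an integral domain for $n\ge 2$. The known proofs of the second statement use both fundamental theorems of invariant theory and averaging over a group. We prove both statements from cofactor expansion and the chain rule. The main step is the observation that certain minors, acting as differential operators, annihilate one explicit power series.

## 1. Introduction

### The theorem

All rings are commutative with $1$. For a matrix $X$ over a ring, $I_m(X)$ denotes the ideal generated by its $m\times m$ minors. This ideal is zero if there are no such minors.

Let $K$ be a field of characteristic zero and let $P$ be any subset of the circle. Put
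$$Z(P)=K[x_{ij}: i,j\in P]/(x_{ii}: i\in P),\qquad X=(x_{ij})_{i,j\in P}.$$
Given points $a,b,c$ of the circle, cut the circle elsewhere to view them as real numbers, and set
$$\varepsilon_{ab}(c)=\tfrac12\operatorname{sgn}(a-b)\operatorname{sgn}(a-c)\operatorname{sgn}(c-b).$$
This number is zero if two of the points coincide, and otherwise depends only on their cyclic order. The linking number of $ab$ and $ij$ is by definition $\varepsilon_{ab}(j)-\varepsilon_{ab}(i)$ [S1, Definition 2.1]. The *swapping bracket* is given on generators by
$$\{x_{ab},x_{ij}\}=\bigl(\varepsilon_{ab}(j)-\varepsilon_{ab}(i)\bigr)\,x_{aj}\,x_{ib} \tag{1}$$
and is extended by the Leibniz rule. It is a Poisson bracket [L, Theorem 1], and $Z(P)$ with this bracket is Labourie's *swapping algebra*. The *rank $n$ swapping algebra* is
$$Z_n(P)=Z(P)/R_n(P),\qquad\text{where } R_n(P)=I_{n+1}(X).$$

The two main results of [S1], Theorems 1.2 and 1.3 there, are as follows.

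**Theorem (Sun).** *Let $n\ge 2$.*

*(a) $R_n(P)$ is a Poisson ideal, that is, $\{Z(P),R_n(P)\}\subseteq R_n(P)$. Hence $Z_n(P)$ inherits a Poisson bracket.*

*(b) $Z_n(P)$ is an integral domain.*

### Previous proofs

Sun proves (a) by moving a chord around the circle. He uses an induction, with several cases, on the number of marked points on one side of the chord [S1, Lemma 3.5].

His proof of (b) [S1, §4] has three steps.

1. The first and second fundamental theorems of invariant theory [W, DP] present $Z_n(P)$ as a quotient of a ring of $\mathrm{GL}_n$-invariants.
2. Averaging over the unitary group, together with an exact sequence in group cohomology, embeds this quotient in a ring defined by quadrics.
3. An induction on $|P|$ is used to show that the latter ring is a domain.

The later papers [S2, S3] quote these results.

The shortest route to (b) that I know in the literature is through Conca and Welker [CW]. In characteristic zero, they transfer primeness from the Lovász–Saks–Schrijver ideal of a graph to the ideal of minors of a matrix with the corresponding zero pattern [CW, §7]. They also determine when the ideal of a forest is prime [CW, Theorem 1.5]. For finite $P$, part (b) is the case of a perfect matching. Their transfer again rests on classical invariant theory.

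### What is new

The contribution of this paper is an elementary proof of the whole theorem, for finite or infinite $P$.

Part (a) follows by regrouping one sum, with no induction and no cases (§2). For part (b), a single computation with a power series (§3) replaces both fundamental theorems, the averaging and the cohomology. It leads to an explicit embedding of $Z_n(P)$, for finite $P$, in a Laurent polynomial ring (§4).

No group action, straightening law, Gröbner basis or known property of determinantal rings is used. The only quoted result is Labourie's theorem that (1) is a Poisson bracket. As in [S1], it is part of the setting, and it is needed only to call the induced bracket Poisson.

**Convention.** When $M$ is a square submatrix of $X$, we label its rows and columns as in $X$ and write $C_{ij}$ for its cofactors. In sums involving $C_{ij}$, the index $i$ runs over the rows of $M$ and $j$ over its columns.

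## 2. Proof of (a)

By the Leibniz rule, it suffices to show that $\{x_{ab},\det M\}\in I_{n+1}(X)$ for all $a,b\in P$ and every $(n+1)\times(n+1)$ submatrix $M$ of $X$. Since $\{x_{ab},\cdot\}$ is a derivation, (1) gives
$$
\begin{aligned}
\{x_{ab},\det M\}&=\sum_{i,j}C_{ij}\{x_{ab},x_{ij}\}\\
&=\sum_j \varepsilon_{ab}(j)\,x_{aj}\Bigl(\sum_i C_{ij}x_{ib}\Bigr)-\sum_i \varepsilon_{ab}(i)\,x_{ib}\Bigl(\sum_j C_{ij}x_{aj}\Bigr).
\end{aligned}
$$
The first inner sum is the determinant obtained from $M$ by replacing the column index $j$ by $b$. The second is the determinant obtained by replacing the row index $i$ by $a$. Each is either zero or, up to sign, an $(n+1)$-minor of $X$. ∎

## 3. Subtracting a generic matrix of rank one

We use two standard identities. Let $M$ be a square matrix with cofactors $C_{ij}$, let $y,z$ be column vectors, and let $c$ be a scalar. Expansion along the last row and column gives
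$$\det\begin{pmatrix}M&y\\ z^{\top}&c\end{pmatrix}=c\det M-\sum_{i,j}C_{ij}\,y_iz_j. \tag{2}$$
Take $c=1$ and subtract $y_i$ times the last row from row $i$, for each $i$. This gives
$$\det(M-yz^{\top})=\det M-\sum_{i,j}C_{ij}\,y_iz_j. \tag{3}$$

**Lemma.** *Let $X=(x_{kl})$ be any finite matrix over a $\mathbb Q$-algebra $A$, and let $m\ge1$. Let $u=(u_k)$ and $v=(v_l)$ be column vectors of new indeterminates, indexed by the rows and the columns of $X$ respectively. Then the inclusion $A\subseteq A[u,v]$ induces an injective ring homomorphism*
$$A/I_{m+1}(X)\hookrightarrow A[u,v]/I_m(X-uv^{\top}).$$

**Proof.** Put $Y=X-uv^\top$. By (3), each $(m+1)$-minor of $X=Y+uv^\top$ is an $A[u,v]$-linear combination of minors of $Y$ of sizes $m+1$ and $m$. All of these lie in $I_m(Y)$, so the homomorphism is well defined.

To prove injectivity, reduce all coefficients modulo $I_{m+1}(X)$. We may thus assume that $I_{m+1}(X)=0$, and we must show that $A\cap I_m(Y)=0$.

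Take further indeterminates $s_k,t_l$. Make the ring of formal power series $A[[s,t]]$ into an $A[u,v]$-module by letting $u_k$ act as $\partial/\partial s_k$ and $v_l$ as $\partial/\partial t_l$. Put
$$q=\sum_{k,l}x_{kl}\,s_kt_l,\qquad F(w)=\sum_{d\ge0}\frac{w^d}{d!\,(m+d-1)!}.$$
Comparing coefficients shows that
$$mF'(w)+wF''(w)=F(w). \tag{4}$$
We claim that *every $m$-minor of $Y$ annihilates $F(q)\in A[[s,t]]$.*

Let $M$ be an $m\times m$ submatrix of $X$, and let $\delta=\det M$. Expanding along each of the $m$ rows and adding gives
$$\sum_{i,j}C_{ij}\,x_{ij}=m\delta. \tag{5}$$
Now border $M$ with any row $k$ and any column $l$ of $X$. The resulting determinant vanishes, since it either has a repeated row or column or is, up to sign, an $(m+1)$-minor of $X$. By (2), this says that $\sum_{i,j}C_{ij}\,x_{il}\,x_{kj}=x_{kl}\,\delta$. Multiply by $s_kt_l$ and sum over $k,l$ to obtain
$$\sum_{i,j}C_{ij}\,\frac{\partial q}{\partial s_i}\,\frac{\partial q}{\partial t_j}=q\,\delta. \tag{6}$$
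The chain rule, followed by (5), (6) and (4), gives
$$
\begin{aligned}
\sum_{i,j}C_{ij}\,\frac{\partial^2F(q)}{\partial s_i\,\partial t_j}
&=\sum_{i,j}C_{ij}\Bigl(x_{ij}F'(q)+\frac{\partial q}{\partial s_i}\frac{\partial q}{\partial t_j}F''(q)\Bigr)\\
&=\delta\,\bigl(mF'(q)+qF''(q)\bigr)=\delta\,F(q).
\end{aligned}
$$
Thus $\delta-\sum_{i,j}C_{ij}u_iv_j$ annihilates $F(q)$. By (3), this element is the minor of $Y$ on the rows and columns of $M$. The claim follows.

Since an annihilator is an ideal, every $r\in A\cap I_m(Y)$ satisfies $rF(q)=0$. The constant term of this series is $r/(m-1)!$, so $r=0$. ∎

## 4. Proof of (b)

First let $P$ be finite. Put $A_0=Z(P)$ and $X_0=X$. For $k=1,\dots,n$, take vectors $u^{(k)},v^{(k)}$ of new indeterminates indexed by $P$, and put
$$A_k=A_{k-1}[u^{(k)},v^{(k)}],\qquad X_k=X_{k-1}-u^{(k)}(v^{(k)})^{\top}.$$
Applying the Lemma with $m=n,n-1,\dots,1$ gives embeddings
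$$Z_n(P)=A_0/I_{n+1}(X_0)\hookrightarrow A_1/I_n(X_1)\hookrightarrow\cdots\hookrightarrow A_n/I_1(X_n)=:B. \tag{7}$$
It suffices to show that $B$ is a domain.

The relations defining $B$ are $x_{ij}=\sum_{k=1}^n u^{(k)}_iv^{(k)}_j$. For $i\ne j$ they eliminate the variable $x_{ij}$. For $i=j$ they say that $\sum_{k=1}^n u^{(k)}_iv^{(k)}_i=0$. Writing $u=u^{(n)}$ and $v=v^{(n)}$, we therefore have
$$B=D[u,v]/(u_iv_i-c_i: i\in P),$$
where
$$D=K[u^{(k)},v^{(k)}:1\le k<n],\qquad c_i=-\sum_{k=1}^{n-1}u_i^{(k)}v_i^{(k)}\in D.$$
The polynomial ring $D$ is a domain, and $c_i\ne0$ because $n\ge2$.

Consider the $D$-algebra homomorphism
$$B\longrightarrow D[u_i^{\pm1}:i\in P],\qquad u_i\mapsto u_i,\quad v_i\mapsto c_i\,u_i^{-1}.$$
The relations $u_iv_i=c_i$ show that $B$ is spanned over $D$ by the monomials $u^\alpha v^\beta$ with $\alpha_i\beta_i=0$ for all $i$. Such a monomial maps to $c^\beta u^{\alpha-\beta}$. These images are linearly independent over $D$, because $c^\beta\neq0$ and $\alpha-\beta$ determines both $\alpha$ and $\beta$. So the homomorphism is injective, and $B$ is a domain. This proves (b) for finite $P$.

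Now let $P$ be arbitrary. The ideal $R_n(P)$ is proper, since its generators have no constant term. Suppose that $fg\in R_n(P)$. The elements $f$ and $g$, together with an expression of $fg$ in terms of minors, involve only a finite set $P_0\subseteq P$. Then $fg\in R_n(P_0)$. By the finite case, $f$ or $g$ lies in $R_n(P_0)\subseteq R_n(P)$. Hence $R_n(P)$ is prime. ∎

This completes the proof of the Theorem.

## 5. Remarks and attribution

Nothing in this section is used in the proof.

**Cross fractions.** The ideal $R_n(P)$ is generated by forms of degree $n+1>1$, so $x_{ij}\neq0$ in $Z_n(P)$ whenever $i\ne j$. By (b), the cross fractions $x_{ac}x_{bd}/(x_{ad}x_{bc})$, with $a\ne d$ and $b\ne c$, are well defined in the fraction field of $Z_n(P)$. This is the purpose of (b) in [S1].

**Relation to invariant theory.** Run the chain (7) with a fully generic matrix $X$ and $A_0=K[x_{ij}]$. It shows that the kernel of $x_{ij}\mapsto\sum_{k=1}^n u_i^{(k)}v_j^{(k)}$ is $I_{n+1}(X)$. So the second fundamental theorem for $\mathrm{GL}_n$ in characteristic zero, which the earlier proofs assume, is a by-product of this one.

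Conversely, the statement of the Lemma can be deduced from the classical fact that, in characteristic zero, this determinantal ring is a direct summand of the polynomial ring in the $u^{(k)},v^{(k)}$. That fact is usually obtained from the two fundamental theorems and linear reductivity; see the introduction to [HJPS]. It is the direct proof in §3, which I have not seen elsewhere, that I claim as new.

**Sources of ideas.** The ring $B$ is Sun's ring $K_{n,p}$ with $p=|P|$, and the plan of embedding $Z_n(P)$ in it is his. The formula in §2 is a form of his Lemma 3.5 in [S1], and he uses cofactor expansion of the bracket for other computations in [S2, S3].

Letting polynomials act on power series by differentiation is Macaulay's method of inverse systems [M]. Up to a constant, $F$ is the Bessel-type series ${}_0F_1(;m;w)$. Such series classically arise as generating functions for averages over compact groups (compare [J]), which explains why $F$ can take the place of averaging. A related link between Bessel operators and varieties of matrices of bounded rank is studied in [MS].
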